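\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Existence and uniqueness without boundary conditions for
Schr\"odinger type equations: the optimal balance between a singular
potential and a convective flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta$ be the distance to the boundary of a smooth bounded domain
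$\Omega\subset\R^n$. We consider $-\Delta u+U\cdot\nabla u+Vu=f$, where
$U\in L^2_{\loc}$ is divergence free and $f\in L^1(\Omega;\delta)$. No boundary
condition is imposed other than $Vu\in L^1(\Omega;\delta)$. D\'iaz,
G\'omez-Castro and Rakotoson proved unique solvability when $V\ge c\delta^{-2}$
and $U$ is in $L^{p,1}$ with $p>n$, or is small in $L^{n,1}$. We find all the
Lorentz spaces $L^{p,q}$, $q<\infty$, and all the nonincreasing functions $v$
such that unique solvability holds whenever $U\in L^{p,q}$ and $V\ge v(\delta)$.
If $p>n$ or $(p,q)=(n,1)$, the necessary and sufficient condition is
$\int_0^1tv(t)\,dt=\infty$. In the other cases with $p>(n-1)/2$ it is
$\liminf_{t\to0}t^{2(p+1)/(2p-n+1)}v(t)>0$. If $p\le(n-1)/2$, no $v$ suffices.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give the optimal form of a theorem of D\'iaz,
G\'omez-Castro and Rakotoson \cite{DGR} on the problem
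\begin{equation}\label{P}
-\Delta u+U\cdot\nabla u+Vu=f\ \text{ in }\Omega,\qquad Vu\in L^1(\Omega;\delta).
\tag{P}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with smooth
boundary, $\delta(x)=d(x,\partial\Omega)$ and $f\in L^1(\Omega;\delta)$. The flow
and the potential always satisfy
\begin{equation}\label{H}
U\in L^2_{\loc}(\Omega)^n,\qquad \diver U=0,\qquad 0\le V\in L^1_{\loc}(\Omega).
\tag{H}
\end{equation}
No boundary values are prescribed. For the motivations, which include the
vorticity equation and the confinement of quantum particles, see \cite{DGRT}.

D\'iaz, G\'omez-Castro, Rakotoson and Temam \cite{DGRT} found that the
integrability of $Vu\delta$ replaces the Dirichlet condition when
$V\ge c\delta^{-r}$ with $r>2$. The case $r=2$ was added in \cite{DGR}. In both
papers the flow is tangent to $\partial\Omega$, and it belongs to $L^{p,1}$ with
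$p>n$ or is small in $L^{n,1}$, whatever the value of $r$.

We show that a stronger potential allows a rougher flow, and we compute the
exact relation between the two. For $V\ge c\delta^{-r}$, $r\ge2$, it is enough
that $U\in L^{p_*}(\Omega)\cap L^1(\Omega)$, where
\begin{equation}\label{pstar}
p_*=\frac{(n-1)r+2}{2(r-1)}.
\end{equation}
Neither smallness nor tangency is needed. When $p_*>1$, uniqueness fails for some
flows in $L^{p_*,\infty}$. Notice that $p_*=n$ if $r=2$, and that $p_*$ decreases
to $(n-1)/2$ as $r\to\infty$. Our main result, Theorem~\ref{main}, gives a
necessary and sufficient condition for every lower bound $V\ge v(\delta)$ with
$v$ nonincreasing.

Let us comment on related work. The approach of \cite{DGRT,DGR} was continued in
\cite{DGV}, for the fractional Laplacian, and in \cite{Rak}, by means of a
capacity associated with $V$. For $U=0$, the effect of $V$ on boundary data and
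on the Hopf lemma is analysed in \cite{VY,OP,PW}, and the importance of the
integrability of $V\delta$ is well known in that setting. Drifts in a Kato class
are known to preserve the size of the Green function \cite{CZ}; our treatment of
$L^{n,1}$ is in that spirit. The Dirichlet problem with large drifts in $L^n$ or
$L^{n,\infty}$ has been studied in unweighted spaces, see for instance
\cite{KT,Kwon,Lee}. We know of no earlier result on \eqref{P} for general flows
in $L^p$ with $p\le n$.

Several of our tools are borrowed. The energy estimates for $L^1$ data are those
of Boccardo and Gallou\"et \cite{BG}. Estimating the convective term on a
well-chosen hypersurface, which produces the number $(n-1)/2$, comes from the
theory of local boundedness: see Kontovourkis \cite{Kon}, Bella and Sch\"affner
\cite{BS}, and Albritton and Dong \cite{AD}, who trace the idea to Frehse and
R\r{u}\v{z}i\v{c}ka. Counterexamples built on subsolutions carried by the flow
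appear in \cite{SVZ,AD}. The new ingredients here are an $L^1$ flux estimate with
sharp dependence on the absorption (Lemma~\ref{flux}) and the matching examples
at the boundary.

Section~\ref{s2} contains the definitions and Section~\ref{s3} the statements.
Section~\ref{s4} collects local estimates and compares two notions of solution.
The weighted a priori estimate is proved in Section~\ref{s5}, and existence,
uniqueness and regularity in Section~\ref{s6}. Section~\ref{s7} proves
optimality. Section~\ref{s8} gives an application to $m$-accretivity.

\section{Notations, definitions and previous results}\label{s2}

We put $m=n-1$, and $s'$ is the conjugate exponent of $s$. We write
\[
\Omega_t=\{\delta>t\},\quad \Sigma_t=\{\delta=t\},\quad S(t,t')=\{t<\delta<t'\},
\quad S_\tau=S(\tau,2\tau),\quad S^*_\tau=S(\tau/2,4\tau).
\]
We fix $t_0\le1$ such that normal coordinates are smooth on $\{\delta\le t_0\}$,
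and we always take $0<\tau\le t_0/4$. We also fix a smooth nondecreasing function
$\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

The Lorentz spaces are denoted by $L^{p,q}$, with $L^{1,1}=L^1$. Let
$X_p=L^{p,\infty}$ for $p>1$, let $X_1=L^1$, and set
\[
[U]_p=\lim_{t\to0}\|U\|_{X_p(S(0,t))}.
\]
Then $[U]_p=0$ whenever $U\in L^{p,q}(\Omega)$ with $q<\infty$.

The Green function of $-\Delta$ in a smooth bounded domain satisfies
$|\nabla G(x,y)|\le C|x-y|^{1-n}$. Hence the Green operator $\mathcal G$ of
$\Omega$ satisfies
\begin{equation}\label{green}
\|\nabla\mathcal Gg\|_{L^\infty}\le C\|g\|_{L^{n,1}}.
\end{equation}
The function $\varphi=\mathcal G1$ is smooth on $\overline\Omega$, and
$\varphi\ge c_0\delta$ for some $c_0>0$.

For $u\in H^1_{\loc}$ the expressions $Lu=-\Delta u+U\cdot\nabla u$ and
$L^*u=-\Delta u-U\cdot\nabla u$ are distributions. For $L^1$ data and rough flows
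the product $Uu$ need not be locally integrable. We therefore close the graph of
$L$ in $L^1_{\loc}$. This is a local version of the usual solutions obtained by
approximation.

\begin{definition}\label{def}
Let $u,g\in L^1_{\loc}(\Omega)$. We say that $Lu=g$ \emph{by approximation} if for
every open $\omega\Subset\Omega$ there are $u_j\in H^1(\omega)$ with
$Lu_j\in L^1(\omega)$ such that $u_j\to u$ and $Lu_j\to g$ in $L^1(\omega)$.
A \emph{solution} of \eqref{P} is a function $u\in L^1_{\loc}(\Omega)$ such that
$Vu\in L^1(\Omega;\delta)$ and $Lu=f-Vu$ by approximation.
\end{definition}

No boundary condition is imposed on the $u_j$. The pairs $(u,g)$ above form a
closed linear subspace of $L^1_{\loc}\times L^1_{\loc}$. Lemma~\ref{equiv} will
show that all the very weak solutions of \cite{DGR} are solutions in this sense.
The result that we improve is the following.

\begin{theorem}[{\cite[Theorem 3.3]{DGR}}]\label{old}
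Assume \eqref{H} and $V\ge c\delta^{-2}$ with $c>0$. Let $U$ be tangent to
$\partial\Omega$, and either in $L^{p,1}(\Omega)$ with $p>n$ or small in
$L^{n,1}(\Omega)$. For each $f\in L^1(\Omega;\delta)$ there is exactly one
$u\in L^{n',\infty}(\Omega)$ with $Vu\in L^1(\Omega;\delta)$ and
\begin{equation}\label{brezis}
\int_\Omega u\,(L^*\phi+V\phi)=\int_\Omega f\phi\qquad
\text{for all }\phi\in C^2(\overline\Omega)\text{ with }\phi|_{\partial\Omega}=0.
\end{equation}
\end{theorem}

We shall use a standard fact about bounded data.

\begin{lemma}\label{bounded}
Assume \eqref{H} and $f\in L^\infty(\Omega)$. There is
$u\in H^1_0(\Omega)\cap L^\infty(\Omega)$ with $Lu+Vu=f$ in $\mathcal D'(\Omega)$,
$\|Vu\|_{L^1}\le\|f\|_{L^1}$, and $\|u\|_{L^\alpha}\le C_\alpha\|f\|_{L^1}$ for
$1\le\alpha<n/(n-2)$. If $f\ge0$ then $u\ge0$.
\end{lemma}

\begin{proof}
Let $U_j$ be a mollification of $U$ which is smooth and divergence free on
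$\overline{\Omega_{1/j}}$, and let $V_j=\min(V,j)$. The Lax--Milgram theorem gives
a solution $u_j\in H^1_0(\Omega_{1/j})$ for these coefficients, which is
nonnegative if $f$ is. The convective term vanishes when we test with a function
of $u_j$. Thus the energy estimate and Stampacchia's argument bound $u_j$ in
$H^1_0\cap L^\infty$. Testing with the truncations of $u_j$ gives
$\|V_ju_j\|_{L^1}\le\|f\|_{L^1}$ and
$\int_{\{|u_j|<k\}}|\nabla u_j|^2\le k\|f\|_{L^1}$ for all $k>0$. The latter
implies the $L^\alpha$ bound by Sobolev's inequality. Since $U_j\to U$ in
$L^2_{\loc}$, a subsequence of $(u_j)$ converges, weakly in $H^1_0$ and a.e., to
the required function.
\end{proof}

\section{Statement of the new existence, uniqueness and optimality results}
\label{s3}

We first compare Definition~\ref{def} with the distributional formulation
\begin{equation}\label{dist}
-\Delta u+\diver(Uu)=g\quad\text{in }\mathcal D'(\Omega).
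\end{equation}

\begin{lemma}[Equivalence of the formulations]\label{equiv}
Assume \eqref{H} and let $u,g\in L^1_{\loc}(\Omega)$.
\begin{enumerate}
\item If $U\in L^s_{\loc}$ with $n/2<s<\infty$ and $Lu=g$ by approximation, then
$u\in L^{s'}_{\loc}\cap W^{1,1}_{\loc}$ and \eqref{dist} holds.
\item Let $U\in L^{n,q}_{\loc}$ with $q<\infty$. If $u\in L^\alpha_{\loc}$ for some
$\alpha>n'$ and \eqref{dist} holds, then $Lu=g$ by approximation. When $q=1$ it is
enough that $u\in L^{n',\infty}_{\loc}$.
\end{enumerate}
\end{lemma}

Let $v:(0,\infty)\to[0,\infty)$ be nonincreasing. We call the pair $(L^{p,q},v)$
\emph{admissible} if \eqref{P} has exactly one solution for all
$f\in L^1(\Omega;\delta)$ and all $U,V$ satisfying \eqref{H},
$U\in L^{p,q}(\Omega)^n$ and $V\ge v(\delta)$. For $p>(n-1)/2$ we set
\[
r_p=\frac{2(p+1)}{2p-n+1},
\]
which is the relation inverse to \eqref{pstar}.

\begin{theorem}[Characterization of the admissible pairs]\label{main}
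Let $1<p<\infty$ and $1\le q<\infty$, or let $p=q=1$.
\begin{enumerate}
\item[(a)] If $p>n$ or $(p,q)=(n,1)$, then $(L^{p,q},v)$ is admissible if and only
if $\int_0^1tv(t)\,dt=\infty$.
\item[(b)] If $\frac{n-1}2<p\le n$ and $(p,q)\ne(n,1)$, then $(L^{p,q},v)$ is
admissible if and only if $\liminf_{t\to0}t^{r_p}v(t)>0$.
\item[(c)] If $p\le\frac{n-1}2$, then $(L^{p,q},v)$ is never admissible.
\end{enumerate}
In each negative case the flow in the counterexample can be taken smooth in
$\Omega$, tangent to $\partial\Omega$ and arbitrarily small in $L^{p,q}$.
\end{theorem}

Here ``tangent'' means that $\int_\Omega U\cdot\nabla\phi=0$ for all
$\phi\in C^1(\overline\Omega)$. The positive part of Theorem~\ref{main} follows
from a more precise statement.

\begin{theorem}[Existence, uniqueness and regularity]\label{positive}
For $p\ge1$ with $\frac{n-1}2<p\le n$ and for $c>0$ there are numbers $K_p(c)>0$,
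depending only on $\Omega,p,c$ and tending to $\infty$ with $c$, such that the
following holds. Assume \eqref{H} and one of the conditions
\begin{enumerate}
\item[$(\mathrm H_1)$] $U\in L^{n,1}(\Omega)$ and $V\ge v(\delta)$, with $v$
nonincreasing and $\int_0^1tv(t)\,dt=\infty$;
\item[$(\mathrm H_2)$] $U\in X_p(\Omega)$, $V\ge c\delta^{-r_p}$ near
$\partial\Omega$, and $[U]_p<K_p(c)$.
\end{enumerate}
Then \eqref{P} has exactly one solution for each $f\in L^1(\Omega;\delta)$. It is
nonnegative if $f$ is, and, with $C$ independent of $f$,
\begin{equation}\label{apriori}
\int_\Omega V|u|\delta\le C\int_\Omega|f|\delta .
\end{equation}
Under $(\mathrm H_2)$ we have $u\in W^{1,1}_0(\Omega)$. Under $(\mathrm H_1)$, or
under $(\mathrm H_2)$ with $p=n$, we have $u\in L^{n',\infty}(\Omega)$,
$Uu\in L^1(\Omega)^n$ and \eqref{brezis}.
\end{theorem}

Together with Lemma~\ref{equiv}, this contains Theorem~\ref{old}. It also shows
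that the solution in Theorem~\ref{old} belongs to $W^{1,1}_0(\Omega)$.

\begin{corollary}\label{power}
Assume \eqref{H}, $V\ge c\delta^{-r}$ near $\partial\Omega$ with $c>0$ and $r\ge2$,
and $U\in L^{\max(p_*,1)}(\Omega)$. Then \eqref{P} has exactly one solution for each
$f\in L^1(\Omega;\delta)$, and it belongs to $W^{1,1}_0(\Omega)$.
\end{corollary}

For example, when $n=3$ the bound $V\ge c\delta^{-r}$ allows all flows of finite
kinetic energy exactly when $r\ge3$. In the weak space even uniqueness is lost.

\begin{theorem}[Nonuniqueness at the endpoint]\label{nonunique}
Let $c>0$ and $r\ge2$, with $p_*>1$. There are a divergence free tangent flow
$U\in C^\infty(\Omega)^n\cap L^{p_*,\infty}(\Omega)^n$ and a locally bounded
$V\ge c\delta^{-r}$ such that \eqref{P} with $f=0$ has a positive solution
$u\in W^{1,1}_0(\Omega)\cap H^1_{\loc}(\Omega)$.
\end{theorem}

\begin{remark}
Let $\max(1,\frac{n-1}2)<p\le n$. By Theorems~\ref{positive} and \ref{nonunique},
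$(L^{p,\infty},v)$ is admissible if $t^{r_p}v(t)\to\infty$ as $t\to0$, and it is
not if $t^{r_p}v(t)$ stays bounded. For $q=\infty$ we do not classify the remaining
oscillating functions $v$.
\end{remark}

\begin{remark}
The assumption $U\in L^2_{\loc}$ is automatic for $p>2$, and it puts no restriction
on the growth of $U$ at the boundary. It excludes an interior phenomenon: below
$L^2$, the equation $Lu=0$ may have nonzero solutions in $H^1_0$, as shown by
Zhikov \cite{Zh}.
\end{remark}

\section{Local estimates and proof of the equivalence}\label{s4}

\subsection{Energy and Kato inequalities}

\begin{lemma}\label{chain}
Let $\omega$ be a bounded open set, $U\in L^2(\omega)^n$ divergence free,
$u\in H^1(\omega)$ and $Lu\in L^1(\omega)$. Let $\beta\ge0$ be even with
$\int_0^\infty\beta=1$, and let $\Phi''=\beta$, $\Phi(0)=\Phi'(0)=0$. For every
Lipschitz $\zeta\ge0$ with compact support in $\omega$,
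\begin{align}
\int\zeta\beta(u)|\nabla u|^2+\int\nabla\zeta\cdot(\nabla\Phi(u)-U\Phi(u))
&\le\int\zeta\,(\sign(u)Lu)_+,\label{energy}\\
\int\nabla\zeta\cdot(\nabla|u|-U|u|)&\le\int\zeta\sign(u)Lu.\label{kato}
\end{align}
Here and below $\beta(u)|\nabla u|^2$ is taken to be $0$ where $u=0$.
\end{lemma}

\begin{proof}
If $\beta$ is bounded, $\zeta\Phi'(u)\in H^1\cap L^\infty$ is a valid test function,
because $U\cdot\nabla u\in L^1$. Moreover $\int U\cdot\nabla(\zeta\Phi(u))=0$.
Hence the left side of \eqref{energy} equals $\int\zeta\Phi'(u)Lu$. This identity
extends to unbounded $\beta$ by applying it to $\min(\beta,j)$. It gives
\eqref{energy}, since $0\le\sign(u)\Phi'(u)\le1$. Taking
$\beta=\eps^{-1}1_{[-\eps,\eps]}$ and letting $\eps\to0$ gives \eqref{kato}.
\end{proof}

Put
\[
J_u(t)=\int_{\Sigma_t}(|\nabla u|+|U||u|).
\]
We let $\zeta$ be a piecewise linear function of $\delta$ tending to a characteristic
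function. For a.e.\ $t<t'$ such that the region of integration is relatively
compact in $\omega$, we obtain
\begin{gather}
\int_{S(t,t')}\beta(u)|\nabla u|^2\le J_u(t)+J_u(t')+\int_{S(t,t')}|Lu|,
\label{two}\\
\int_{\Omega_t}\beta(u)|\nabla u|^2\le J_u(t)+\int_{\Omega_t}|Lu|,\qquad
-\int_{\Omega_t}\sign(u)Lu\le J_u(t).\label{one}
\end{gather}

If $u$ solves \eqref{P}, we choose its approximations $u_j$ to converge a.e. Then
\begin{equation}\label{ej}
\sign(u_j)Lu_j\le|f|-V|u|+e_j,\qquad
e_j=|Lu_j-f+Vu|+2V|u|1_{\{uu_j\le0\}}\to0\ \text{ in }L^1(\omega).
\end{equation}

\subsection{Interpolation}

For $0<\sigma\le1/n$ let
$\beta_\sigma(z)=\frac\sigma2\min(|z|^{\sigma-1},|z|^{-\sigma-1})$, so that
$\int_0^\infty\beta_\sigma=1$. If $g\ge0$ vanishes where $z=0$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{cs}
\int g\le C\Big(\int\beta_\sigma(z)g^2\Big)^{1/2}
\Big(\int|z|^{1-\sigma}+|z|^{1+\sigma}\Big)^{1/2}.
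\end{equation}
The function $Z=(|z|^{(1-\sigma)/2}-1)_+$ satisfies
\begin{equation}\label{Z}
Z^2\le|z|,\qquad|\nabla Z|^2\le C\beta_\sigma(z)|\nabla z|^2,\qquad
|z|\le C\big(\min(|z|,1)+Z^{2/(1-\sigma)}\big).
\end{equation}
Since $\sigma\le1/n$, the space $H^1$ embeds in $L^{2(1+\sigma)/(1-\sigma)}$ in
dimension $n$.

\begin{lemma}\label{interp}
Let $M$ be a ball of $\R^n$ with radius in $[1,2]$, or a hypersurface
$w^{-1}\Sigma_t$ with $0<w\le1$ and $t\le t_0$. Let $d=\dim M$, $1\le s<\infty$ and
$s>d/2$. For each sufficiently small $\sigma$ there are $C$ and $\vartheta\in(0,1)$,
depending only on $\Omega,s,\sigma$, with the following property. Let
$z\in H^1(M)$, let $g\ge|\nabla_Mz|$ vanish where $z=0$, and suppose that
\[
\int_M|z|\le A,\qquad\int_M\beta_\sigma(z)g^2\le AE,\qquad A,E\ge1 .
\]
Then $\|z\|_{L^{s'}(M)}\le CA^2E^\vartheta$ and
$\int_Mg\le C|M|^\sigma A^2E^\vartheta$.
\end{lemma}

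\begin{proof}
Let $\alpha=2s'/(1-\sigma)$ and $\nu=d(1/2-1/\alpha)$. As $\sigma\to0$ we have
$\nu\to d/(2s)<1$. Take $\sigma$ so small that $\vartheta_1=\nu/(1-\sigma)<1$ and
$\sigma s\le1$. We use the Gagliardo--Nirenberg inequality
$\|Z\|_{L^\alpha}\le C\|Z\|_{H^1}^\nu\|Z\|_{L^2}^{1-\nu}$; the value $\alpha=\infty$
occurs only when $d=1$. Its constant is uniform for the $\Sigma_t$, and it does not
increase under a dilation of ratio $w^{-1}\ge1$. With \eqref{Z} we get
\[
\|z\|_{L^{s'}}\le CA+C(AE^\nu)^{1/(1-\sigma)}\le CA^2E^{\vartheta_1}.
\]
By H\"older's inequality, $\int|z|^{1-\sigma}\le|M|^\sigma A$ and
\[
\int|z|^{1+\sigma}\le\|z\|_{L^1}^{1+\sigma-\sigma s}\|z\|_{L^{s'}}^{\sigma s}
\le CA^3E^{\vartheta_1}.
\]
Since $|M|$ is bounded below, \eqref{cs} gives the result with
$\vartheta=(1+\vartheta_1)/2$.
\end{proof}

We shall twice use the following iteration. If $E\ge1$ is bounded on $[0,1/4]$ and
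\begin{equation}\label{iter}
E(\rho)\le C_*(\rho'-\rho)^{-3}E(\rho')^\vartheta
\qquad\text{for }0\le\rho<\rho'\le1/4,
\end{equation}
then $E(0)\le C(C_*,\vartheta)$. To see this, take logarithms and iterate along
$\rho_k=(1-2^{-k})/4$.

\begin{lemma}\label{ball}
Let $n/2<s<\infty$, and let $U\in L^2(B_2)^n$ be divergence free with
$\|U\|_{L^s(B_2)}\le K$. If $u\in H^1(B_2)$ and $Lu\in L^1(B_2)$, then
\[
\|u\|_{L^{s'}(B_1)}+\|\nabla u\|_{L^1(B_1)}
\le C(K)\int_{B_2}\big(|u|+(\sign(u)Lu)_+\big),
\]
where $C(K)$ is nondecreasing in $K$.
\end{lemma}

\begin{proof}
By homogeneity, assume that the last integral is $1$. The function
$E(\rho)=1+\int_{B_{1+\rho}}\beta_\sigma(u)|\nabla u|^2$ is bounded on $[0,1/4]$ by
\eqref{energy}. In \eqref{energy}, take a smooth cut-off between $B_{1+\rho}$ and
$B_{1+\rho'}$ and integrate the term $\nabla\zeta\cdot\nabla\Phi(u)$ by parts. Since
$0\le\Phi(u)\le|u|$, Lemma~\ref{interp} gives
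\[
E(\rho)\le2+C(\rho'-\rho)^{-2}\big(1+K\|u\|_{L^{s'}(B_{1+\rho'})}\big)
\le C(1+K)(\rho'-\rho)^{-2}E(\rho')^\vartheta .
\]
Thus $E(0)\le C(K)$ by \eqref{iter}, and we apply Lemma~\ref{interp} on $B_1$.
\end{proof}

\begin{lemma}\label{interior}
If $u\in H^1(\Omega_\tau)$ and $Lu\in L^1(\Omega_\tau)$, then
\[
\|u\|_{W^{1,1}(\Omega_{2\tau})}\le C_\tau\Big(\essinf_{(\tau,2\tau)}J_u
+\int_{\Omega_\tau}|Lu|+\int_{S(2\tau,4\tau)}|u|\Big).
\]
\end{lemma}

\begin{proof}
By homogeneity, assume that the bracket is at most $1$. Take $\sigma=1/n$ and $z=u$.
By \eqref{one}, $\int_{\Omega_{2\tau}}\beta_\sigma(u)|\nabla u|^2\le1$. By \eqref{Z},
$\nabla Z$ is bounded in $L^2(\Omega_{2\tau})$ and $Z$ is bounded in
$L^2(S(2\tau,4\tau))$. The Poincar\'e and Sobolev inequalities then bound
$\int_{\Omega_{2\tau}}|u|^{1+\sigma}$, and \eqref{cs} bounds the gradient.
\end{proof}

\subsection{Proof of Lemma \ref{equiv}}

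For part 1, apply Lemma~\ref{ball}, rescaled, to $u_j-u_k$. The approximations
converge locally in $L^{s'}\cap W^{1,1}$, and \eqref{dist} follows.

For part 2 we may assume $\alpha<n/(n-2)$. Let $\omega\Subset\omega'\Subset\Omega$,
and write $g1_{\omega'}=\sum g_i$ with $g_i$ bounded and $\sum\|g_i\|_{L^1}<\infty$.
Lemma~\ref{bounded} with $V=0$ gives $k_i\in H^1_0(\Omega)$ with $Lk_i=g_i$, and
$\sum k_i$ converges in $L^\alpha$. The function $h=u-\sum k_i$ satisfies
\eqref{dist} in $\omega'$ with zero right side. It suffices to show that
$h\in H^1_{\loc}(\omega')$, for then $u_j=h+\sum_{i\le j}k_i$ are the required
approximations.

Let $B\Subset\omega'$ be a ball, with Green function $G_B$ and Green operator
$\mathcal G_B$. Put
\[
Tk(x)=\int_B\nabla_yG_B(x,y)\cdot U(y)k(y)\,dy .
\]
By the H\"older and convolution inequalities in Lorentz spaces \cite{ON}, the norm
of $T$ on $L^\alpha(B)$ is at most $C_\alpha\|U\|_{L^{n,\infty}(B)}$ for every
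$n'<\alpha<\infty$. Its norm on $L^{n',\infty}(B)$ is at most
$C\|U\|_{L^{n,1}(B)}$. As $q<\infty$, when $B$ is small the Neumann series inverts
$I-T$ on any given finite family of these spaces, including $L^{n',\infty}(B)$ if
$q=1$. For $\zeta\in C_c^\infty(B)$ we have
\[
(I-T)(\zeta h)=\mathcal G_BF,\qquad
F=-2\diver(h\nabla\zeta)+h\Delta\zeta+hU\cdot\nabla\zeta .
\]
If $h\in L^\alpha_{\loc}$, then $\mathcal G_BF\in L^{\alpha_1}$ for every finite
$\alpha_1>\alpha$ with $1/\alpha_1>1/\alpha-1/n$. This also holds, with $\alpha=n'$,
if $q=1$ and $h\in L^{n',\infty}_{\loc}$. Hence $h\in L^{\alpha_1}_{\loc}$.
Repeating the argument, $h\in L^\alpha_{\loc}$ for all finite $\alpha$.

In particular $F\in H^{-1}(B)$. Mollifying $U$, using the Lax--Milgram theorem and
taking a weak limit, we find $k\in H^1_0(B)$ with $(I-T)k=\mathcal G_BF$. Since
$H^1_0(B)\subset L^\alpha(B)$ for some $\alpha>n'$, we conclude that $\zeta h=k$
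when $B$ is small. \qed

\section{Proof of the a priori estimate}\label{s5}

In this section we define $K_p(c)$ and prove that, under the hypotheses of
Theorem~\ref{positive}, \emph{every} solution of \eqref{P} satisfies
\eqref{apriori}.

\subsection{Critical flows: Kato's inequality up to the boundary}

Assume $(\mathrm H_1)$, or $(\mathrm H_2)$ with $p=n$. In both cases
$U\in L^{n,\infty}(\Omega)$, and $V\ge v(\delta)$ for a nonincreasing $v$ with
$\int_0^1tv(t)\,dt=\infty$. Let $u$ be a solution and fix $s\in(n/2,n)$. The
approximations converge locally in $L^{s'}\cap W^{1,1}$, so \eqref{kato} and
\eqref{ej} give
\begin{equation}\label{katoD}
-\Delta|u|+\diver(U|u|)+V|u|\le|f|\quad\text{in }\mathcal D'(\Omega).
\end{equation}

Suppose that $\|U\|_{L^{n,\infty}(S_\tau^*)}\le K$. Cover $S_\tau$ by balls of radius
$\tau/4$ centred in $S_\tau$, whose doubles have bounded overlap. The
$L^{n,\infty}$ norm of the flow is invariant under the rescaling of the equation,
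and it controls the $L^s$ norm on $B_2$. Thus Lemma~\ref{ball}, H\"older's
inequality and \eqref{ej} give
\begin{equation}\label{shell}
\int_{S_\tau}\big(|\nabla u|+K^{-1}|U||u|\big)
\le C(K)\int_{S^*_\tau}\Big(\frac{|u|}\delta+\delta|f|\Big).
\end{equation}
By Fubini's theorem and the monotonicity of $v$,
\[
\int_0^{t_0/4}\tau v(4\tau)\Big(\int_{S^*_\tau}\frac{|u|}\delta\Big)d\tau
\le2\int_\Omega V|u|\delta<\infty .
\]
So the inner integral tends to $0$ along some sequence $\tau_k\to0$. By
\eqref{shell},
\begin{equation}\label{Rk}
\mathcal R_k:=\int_{S_{\tau_k}}\Big(\frac{|u|}\delta+|U||u|\Big)\longrightarrow0 .
\end{equation}
Let $\chi_k=\chi(\delta/\tau_k)$, and let $\psi\ge0$ be a Lipschitz function in
$W^{2,n}(\Omega)$ vanishing on $\partial\Omega$. Since $u\in L^{n'}_{\loc}$ and
$Uu\in L^1_{\loc}$, we may test \eqref{katoD} with $\chi_k\psi$. This yields
\begin{equation}\label{katoG}
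\int_\Omega\chi_k|u|\,(L^*\psi+V\psi)\le\int_\Omega|f|\psi+C_\psi\mathcal R_k .
\end{equation}

Given a small $t_1>0$, let $H$ be smooth, concave and nondecreasing, with $H(t)=t$
for $t\le c_0t_1/2$ and $H$ constant for $t\ge c_0t_1$.

\medskip\noindent\emph{The case $(\mathrm H_1)$.}
Let $\kappa_0=1+\|\nabla\varphi\|_{L^\infty}$ and
\[
\phi=\varphi+(\kappa_0+1)\,\mathcal G\big(|U|1_{S(0,t_1)}\big)\in W^{2,n}(\Omega).
\]
By \eqref{green}, $|\nabla\phi|\le\kappa_0$ if $t_1$ is small. Then
$c_0\delta\le\phi\le\kappa_0\delta$, and $L^*\phi\ge1+|U|$ in $S(0,t_1)$. The
function $\psi=H(\phi)$ is comparable to $\delta$, and $H'(\phi)=0$ outside
$S(0,t_1)$. Therefore $L^*\psi=H'(\phi)L^*\phi-H''(\phi)|\nabla\phi|^2$ is
nonnegative in $\Omega$ and at least $1+|U|$ near $\partial\Omega$. By
\eqref{katoG} and monotone convergence,
\begin{equation}\label{contraction}
\int_\Omega|u|L^*\psi+\int_\Omega V|u|\psi\le\int_\Omega|f|\psi .
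\end{equation}
This proves \eqref{apriori}, and also that $(1+|U|)u\in L^1(\Omega)$.

\medskip\noindent\emph{The case $(\mathrm H_2)$ with $p=n$.}
Let $[U]_n<K$. Choose $t_1$ such that on $S(0,2t_1)$ the $L^{n,\infty}$ norm of $U$
is at most $K$ and $V\ge c\delta^{-2}$. Summing \eqref{shell} over
$\tau=2^{-i}t_1$, $i\ge1$, we get
\begin{equation}\label{sum}
\int_{S(0,t_1)}\big(|\nabla u|+K^{-1}|U||u|\big)
\le C(K)\int_{S(0,2t_1)}\big(c^{-1}V|u|+|f|\big)\delta<\infty .
\end{equation}
Take $\psi=H(\varphi)$. Then
$L^*\psi\ge-\|\nabla\varphi\|_{L^\infty}|U|1_{S(0,t_1)}$, and $\psi\ge c_0\delta/4$
on $S(0,2t_1)$. By \eqref{katoG} and \eqref{sum},
\[
\int_\Omega V|u|\psi\le\int_\Omega|f|\psi
+KC_1(K)\int_\Omega\big(c^{-1}V|u|+|f|\big)\psi ,
\]
where the nondecreasing function $C_1\ge1$ depends only on $\Omega$. Define
$K_n(c)=\sup\{K:KC_1(K)\le c/2\}$. If $[U]_n<K<K_n(c)$, the finite term containing
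$V$ on the right is absorbed, and \eqref{apriori} follows.

\subsection{Supercritical flows: the flux through a good level set}

When $p<n$ we bound $J_u$ at a single level, chosen according to $u$. In the next
lemma $w$ plays the role of the absorption length $V^{-1/2}$.

\begin{lemma}[Flux estimate]\label{flux}
Let $1\le s<\infty$, $s>m/2$, and let $\sigma$ be as in Lemma~\ref{interp} with
$d=m$. There is $C_0=C_0(\Omega,s,\sigma)\ge1$ with the following property. Let
$w,\eta\in(0,1]$, put $b=\eta\tau/w^2$, and assume that
\begin{equation}\label{fluxhyp}
w^{1-m\sigma}\le\eta\tau,\qquad\int_{S^*_\tau}(|U|-b)_+^s\le b^s\tau w^m .
\end{equation}
Let $u\in H^1(S_\tau^*)$ with $Lu\in L^1(S^*_\tau)$, and put
$D=\int_{S^*_\tau}(|Lu|+w^{-2}|u|)$. Then
\[
\essinf_{(\tau,2\tau)}J_u\le C_0\eta D,\qquad\int_{S_\tau}|\nabla u|\le C_0\tau D .
\]
\end{lemma}

\begin{proof}
We may assume $D>0$. Put $\lambda=Dw^{2-m}/\tau$ and
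$\beta=\lambda^{-1}\beta_\sigma(\cdot/\lambda)$. For $0\le\rho\le1/4$ let
\[
I_\rho=\big((1-\rho)\tau,(2+\rho)\tau\big),\qquad
E(\rho)=1+\frac1D\int_{\{\delta\in I_\rho\}}\beta(u)|\nabla u|^2 .
\]
The function $E$ is bounded by \eqref{energy}. We rescale by setting
\[
M_t=w^{-1}\Sigma_t,\qquad z(X)=\lambda^{-1}u(wX),\qquad
Y(X)=\big(b^{-1}|U(wX)|-1\big)_+ .
\]
By the coarea formula, the choice of $\lambda$ and \eqref{fluxhyp},
\begin{equation}\label{three}
\int_{I_\rho}\!dt\int_{M_t}|z|\le\tau,\qquad
\int_{I_\rho}\!dt\int_{M_t}\beta_\sigma(z)|\nabla z|^2\le\tau E(\rho),\qquad
\int_{I_\rho}\!dt\int_{M_t}Y^s\le\tau .
\end{equation}
Since $|U(wX)|\le b(1+Y(X))$, we also have
\begin{equation}\label{Jscaled}
J_u(t)\le D\,\frac w\tau\int_{M_t}|\nabla z|+\eta D\int_{M_t}(1+Y)|z| .
\end{equation}

Let $I\subset I_\rho$ be an interval of length $\ell\tau$ with $\ell\le1$, and let
$A=4/\ell$. By Chebyshev's inequality, for $t$ in a subset of $I$ of positive measure
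the three inner integrals in \eqref{three} are at most $A$, $AE(\rho)$ and $A$. For
almost every such $t$, Lemma~\ref{interp} applies on $M_t$ with $g=|\nabla z|$. By
\eqref{fluxhyp} we have $(w/\tau)|M_t|^\sigma\le C\eta$. So \eqref{Jscaled} and
H\"older's inequality give
\begin{equation}\label{good}
\essinf_IJ_u\le C\eta D\,\ell^{-3}E(\rho)^\vartheta .
\end{equation}

For $\rho<\rho'$, apply \eqref{good}, with $\rho'$ in place of $\rho$, to the two
components of $I_{\rho'}\setminus I_\rho$. Insert the result in \eqref{two}. As
$\eta\le1$, we obtain \eqref{iter}, and hence $E(0)\le C$. Now \eqref{good} with
$I=I_0$ is the first assertion.

For the second, let $O=w^{-1}S_\tau$ and $\Lambda=\tau/w\ge w^{-m\sigma}\ge1$. By
\eqref{three}, $\int_O|z|\le\Lambda$ and
$\int_O\beta_\sigma(z)|\nabla z|^2\le C\Lambda$. The set $O$ satisfies a cone
condition uniformly in $w$ and $\tau$. Hence \eqref{Z} and Sobolev's inequality give
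$\int_O|z|^{1+\sigma}\le C\Lambda^{(1+\sigma)/(1-\sigma)}\le C\Lambda^3$. Since
$|O|\le C\Lambda w^{-m}$, we also have
$\int_O|z|^{1-\sigma}\le C\Lambda w^{-m\sigma}\le C\Lambda^2$. By \eqref{cs},
\[
\int_{S_\tau}|\nabla u|=\lambda w^m\int_O|\nabla z|\le C\lambda w^m\Lambda^2
=C\tau D. \qedhere
\]
\end{proof}

\noindent\emph{The case $(\mathrm H_2)$ with $p<n$.}
Here $r=r_p>2$. Take $\max(1,m/2)<s<p$ if $p>1$, and $s=1$ if $p=1$. Take $\sigma$ as
in Lemma~\ref{flux}, so small that $(1-m\sigma)r>2$. Set
\[
\eta=\frac1{16C_0},\qquad w^2=\frac{(4\tau)^r}{c}.
\]
For small $\tau$ we have $V\ge w^{-2}$ on $S^*_\tau$, and the first condition in
\eqref{fluxhyp} holds. If $[U]_p<K$, then for small $\tau$
\[
\int_{S^*_\tau}(|U|-b)_+^s\le CK^pb^{s-p}.
\]
The definition of $r_p$ says that $r(2p-m)/2=p+1$. Therefore
\[
b^p\tau w^m=\eta^p\tau^{p+1}w^{m-2p}=4^{-p-1}\eta^pc^{p-m/2}
\]
does not depend on $\tau$. So the second condition in \eqref{fluxhyp} holds as soon
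as
\[
K\le K_p(c):=\eps_0c^{1-m/(2p)},
\]
for a suitable $\eps_0=\eps_0(\Omega,p)>0$. With this definition, Lemma~\ref{flux}
applies for all $\tau$ below some $\tau_0>0$.

Let $u$ be a solution, with approximations $u_j$ on $\Omega_{\tau/2}$. The
corresponding quantities $D$ converge to a limit which is at most
$2\int_{S_\tau^*}(|f|+V|u|)$. Combining the second inequality in \eqref{one} with
\eqref{ej} and Lemma~\ref{flux}, and letting $j\to\infty$, we find
\[
\int_{\Omega_{2\tau}}V|u|\le\int_{\Omega_\tau}|f|
+\frac18\int_{S^*_\tau}\big(|f|+V|u|\big).
\]
Integrate over $0<\tau<\tau_0$ and put $\delta_0=\min(\delta,\tau_0)$. By Fubini's
theorem,
\[
\frac12\int_\Omega V|u|\delta_0\le\int_\Omega|f|\delta_0
+\frac14\int_\Omega\big(|f|+V|u|\big)\delta_0 .
\]
Since $Vu\in L^1(\Omega;\delta)$, this proves \eqref{apriori}.

\section{Proof of the existence, uniqueness and regularity results}\label{s6}

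\begin{proof}[Proof of Theorem \ref{positive}]
Let $\tau$ be small. Lemma~\ref{ball} in the critical cases, and Lemma~\ref{flux} when
$p<n$, show that
\[
\essinf_{(\tau,2\tau)}J_k\le C_\tau\int_{S^*_\tau}(|Lk|+|k|)
\]
for all $k\in H^1(S^*_\tau)$ with $Lk\in L^1(S^*_\tau)$. Let $u$ be a solution, with
approximations $u_j$ on $\Omega_{\tau/2}$. Lemma~\ref{interior}, applied to
$u_j-u_i$, shows that $u_j\to u$ in $W^{1,1}(\Omega_{2\tau})$. We now apply it to
$u_j$. Since $V$ has a positive lower bound on $S^*_\tau$, \eqref{apriori} gives
\begin{equation}\label{local}
\|u\|_{W^{1,1}(\Omega_{2\tau})}\le C_\tau\int_\Omega(|f|+V|u|)\delta
\le C_\tau'\int_\Omega|f|\delta .
\end{equation}
By linearity, \eqref{local} proves uniqueness.

For existence, let $f_i=f1_{\{i-1\le|f|<i\}}$, and let $u^{(i)}$ be given by
Lemma~\ref{bounded} for the datum $f_i$. Each $u^{(i)}$ solves \eqref{P} with that
datum. By \eqref{apriori} and \eqref{local}, the series $u=\sum u^{(i)}$ converges in
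$L^1_{\loc}$ and $\sum Vu^{(i)}$ converges in $L^1(\Omega;\delta)$. Thus $u$ is a
solution, with the partial sums as approximations. It is nonnegative if $f$ is.

Assume $(\mathrm H_2)$. Then $u/\delta\in L^1(\Omega)$, because $r_p\ge2$. If $p=n$,
the gradient is integrable near $\partial\Omega$ by \eqref{sum}. If $p<n$,
Lemma~\ref{flux} gives in the limit
$\int_{S_\tau}|\nabla u|\le C\int_{S_\tau^*}(|f|+V|u|)\delta$, and we sum over dyadic
$\tau$. In both cases $\nabla u\in L^1(\Omega)$ and $\chi(\delta/\tau)u\to u$ in
$W^{1,1}(\Omega)$. So $u\in W^{1,1}_0(\Omega)$.

In the critical cases, $(1+|U|)u\in L^1(\Omega)$ by \eqref{contraction} or
\eqref{sum}. Testing \eqref{dist} with $\chi_k\phi$ and using \eqref{Rk} gives
\eqref{brezis}. Taking $\phi=\mathcal Gg$ with $g\in C_c^\infty(\Omega)$ and using
\eqref{green}, we get $|\int ug|\le C\|g\|_{L^{n,1}}$. Hence
$u\in L^{n',\infty}(\Omega)$.
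\end{proof}

The sufficiency in Theorem~\ref{main} follows, because $L^{p,q}\subset L^{n,1}$ in
case (a) and $[U]_p=0$ in case (b). Corollary~\ref{power} follows by taking
$p=\max(p_*,1)$, for which $r_p\le r$.

\section{Proof of the optimality results}\label{s7}

\subsection{Jets issuing from a boundary point}

Choose coordinates $x=(y,t)\in\R^m\times\R$ such that $0\in\partial\Omega$ and the
$t$-axis is the inner normal at $0$. For each $R$ there is $T_R\in(0,1)$ such that
the cone $\{|y|\le Rt,\ 0<t\le T_R\}$ lies in $\Omega$, and $t/2\le\delta\le2t$ on it.

Given $r\ge2$, $\theta>0$, a profile $\Psi\in C_c^\infty(\R^m)^m$ and a smooth
cut-off $\zeta(t)$, we put, for $t>0$,
\[
w=\theta t^{r/2},\qquad\xi=\frac yw,\qquad
\mathbf A=\zeta(t)\frac tw\Psi(\xi),\qquad
U_\zeta=(-\partial_t\mathbf A,\ \diver_y\mathbf A).
\]
This field is divergence free. We write $U_1$ when $\zeta\equiv1$. If
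$|\zeta|+t|\zeta'|\le C$, then
\begin{equation}\label{size}
|U_\zeta|\le Ct/w^2\quad\text{wherever }w\le t .
\end{equation}

\begin{lemma}[Strong jets]\label{strong}
Assume that $\gamma:=2-r+rm/2>0$. There are $a\in(0,\gamma)$,
$\mu,\theta_0\in(0,1)$, a profile $\Psi$ and a compactly supported
$h\in C^{1,1}(\R^m)$ with the following properties. The function $h$ is smooth where
it is positive, $0\le h\le h(0)=1$ and $|\nabla h|^2\le Ch$. For every $\theta$, the
function $z=t^{-a}h(\xi)$ satisfies
\[
-\Delta z+U_1\cdot\nabla z+\mu w^{-2}z\le0\quad\text{wherever }w\le\theta_0t .
\]
\end{lemma}

\begin{proof}
Let $\kappa=(\gamma-1)/m$. Since $m\kappa_+<\gamma$, we can choose
$a\in(m\kappa_+,\gamma)$. Put $\mu=(a-m\kappa_+)/3$ and
\[
h=\Gamma\varrho^2,\qquad\Gamma=e^{-\kappa_+|\xi|^2/2},\qquad
\varrho=(1-|\xi|^2/R_0^2)_+ .
\]
Take $\Psi=\xi/m$ on a neighbourhood of $\overline{B_{R_0}}$. There
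$U_1=\big(\frac{r-1}m\frac\xi w,\frac t{w^2}\big)$. With
$\mathcal P=-a-\frac r2\xi\cdot\nabla$, a direct computation gives
\begin{equation}\label{computation}
t^aw^2(-\Delta z+U_1\cdot\nabla z)
=-\Delta h-\kappa\,\xi\cdot\nabla h-ah-\frac{w^2}{t^2}\,\mathcal P(\mathcal P-1)h .
\end{equation}
In $B_{R_0}$ we have $\xi\cdot\nabla\varrho^2\le0$ and
$-\Delta\varrho^2=R_0^{-2}((4m+8)\varrho-8)\le C_mR_0^{-2}\varrho^2$. Hence, for
large $R_0$,
\[
-\Delta h-\kappa\,\xi\cdot\nabla h
=\Gamma\big(m\kappa_+\varrho^2-\Delta\varrho^2+|\kappa|\,\xi\cdot\nabla\varrho^2\big)
\le(m\kappa_++\mu)h .
\]
The function $-\mathcal P(\mathcal P-1)h$ extends continuously from $B_{R_0}$ to its
closure, with value $-2r^2\Gamma<0$ on the sphere. So it is at most $Ch$ in
$B_{R_0}$. It remains to choose $\theta_0$ with $C\theta_0^2\le\mu$.
\end{proof}

These jets are not small in $L^{n,\infty}$. For $p=n$ we perturb the Poisson kernel
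instead.

\begin{lemma}[Weak jets]\label{weak}
Let $r=2$ and $\theta=1$, so that $w=t$. There is a profile $\Psi$ with the following
property. For small $\eps>0$, put $a=m-\eps$ and $\mu=\eps^3/8$. Then there is a
locally Lipschitz $z\ge0$ on $\{t>0\}$, smooth where positive and supported in
$\{|\xi|\le2\eps^{-2}\}$, such that
\[
-\Delta z+\eps U_1\cdot\nabla z+\mu w^{-2}z\le0
\]
in distributions. Moreover, with $C_2$ independent of $\eps$,
\begin{equation}\label{zbounds}
z+t|\partial_tz|\le C_2t^{-a},\qquad z\ge t^{-a}/C_2\ \text{ for }|\xi|\le1/C_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P=t|x|^{-n}$, and let $\mathbb S_+$ be the upper unit hemisphere. Take
$\Psi(\xi)=\pi(\xi)\xi$ with $0\le\pi\in C_c^\infty(\R^m)$, $\pi\not\equiv0$. The
function
\[
t\,U_1\cdot\nabla P=\diver(tPU_1)-t^{-1}P\,(\diver\Psi)(\xi)
\]
is homogeneous of degree $-n$. So its integrals over $\mathbb S_+$ and over the plane
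$\{t=1\}$ agree. The divergence term contributes zero, because by homogeneity the flux
of $tPU_1$ through a horizontal plane does not depend on the plane. Therefore
\[
\int_{\mathbb S_+}t\,U_1\cdot\nabla P=\int_{\R^m}\nabla_yP(y,1)\cdot\Psi(y)\,dy<0 .
\]
Multiplying $\Psi$ by a positive constant, we arrange that $\int_{\mathbb S_+}tF=0$,
where
\[
F=n|x|^{-2}P+U_1\cdot\nabla P+|x|^{-n-1}.
\]
The first Dirichlet eigenvalue of $\mathbb S_+$ is $m$, with eigenfunction $t$. By the
Fredholm alternative there is a smooth $Q$ on $\overline{\mathbb S_+}$, vanishing on
the equator, with $\Delta_{\mathbb S}Q+mQ=F$. Extended homogeneously with degree
$-m$, it satisfies $\Delta Q=F$. Put
\[
z_0=|x|^\eps\big(P+\eps Q-\eps^2|x|^{-m}\big),\qquad z=(z_0)_+ .
\]
We have $-\Delta(|x|^\eps P)=(n\eps-\eps^2)|x|^{\eps-2}P$. Thus, uniformly on
$\mathbb S_+$,
\[
-\Delta z_0+\eps U_1\cdot\nabla z_0
=\eps(nP-\Delta Q+U_1\cdot\nabla P)+O(\eps^2)=-\eps+O(\eps^2)\le-\eps/2 .
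\]
On $\mathbb S_+$ we also have $|Q|\le Ct$, so $z_0\le2t-\eps^2$. At points of
$\mathbb S_+$ where $z_0>0$, this gives $t>\eps^2/2$ and $\mu t^{-2}z_0\le\eps/2$.
Homogeneity and Kato's inequality yield the differential inequality and the bound on
the support. The estimates \eqref{zbounds} follow from the formula for $z_0$.
\end{proof}

The function $z$ of Lemma~\ref{strong} also satisfies \eqref{zbounds}, with $C_2$
independent of $\theta$.

\subsection{Proof of the necessity in Theorem \ref{main}}

\emph{Case (a).} Suppose that $\int_0^1tv(t)\,dt<\infty$. Take $U=0$ and
$V=v(\delta)\in L^1(\Omega;\delta)$. Let $u_j$ solve $-\Delta u_j+\min(V,j)u_j=0$
with $u_j=1$ on $\partial\Omega$. Then $0\le u_j\le1$, and $u_j$ decreases to a
solution $u$ of \eqref{P} with $f=0$. Testing with $\varphi$ and passing to the limit
gives $\int(1-u)=\int Vu\varphi$. So $u\not\equiv0$, and uniqueness fails.

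\medskip
For cases (b) and (c), observe that if \eqref{P} is uniquely solvable for every $f$,
then $f\mapsto(u,Vu)$ is a linear map from $L^1(\Omega;\delta)$ to the Fr\'echet space
$L^1_{\loc}(\Omega)\times L^1(\Omega;\delta)$ with closed graph. Then \eqref{apriori}
holds. So it suffices to construct $U$ and $V$ for which the solutions of
Lemma~\ref{bounded} violate \eqref{apriori}.

\medskip\noindent\emph{Step 1: one block.}
Take $r=2$, so that $w=\theta t$ and $\gamma=m$. We use either a strong jet with
$\theta\le\theta_0$ or a weak jet. Let $R\ge1$ be such that $z$ and $\Psi$ are
supported in $\{|\xi|<R\}$. For a weak jet we take $R=3\eps^{-2}$. Given a large $N$
and $\tau$ with $2N\tau\le T_R$, put
\[
\mathcal T=\{\tau/2\le t\le2N\tau,\ |\xi|\le R\}.
\]
Let $\zeta$ be supported in $(\tau/2,2N\tau)$, equal to $1$ on $[\tau,N\tau]$, with
$|\zeta|+t|\zeta'|\le C$. The flow of the block is $U_{\mathcal T}=U_\zeta$ for a
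strong jet and $U_{\mathcal T}=\eps U_\zeta$ for a weak jet. Suppose that $U$ and $V$
are locally bounded and satisfy \eqref{H}, and that
\[
U=U_{\mathcal T},\qquad V=\mu w^{-2}\qquad\text{on }\mathcal T .
\]
Since $\delta\ge\tau/4$ on $\mathcal T$, we have $V\ge v(\delta)$ there provided that
\begin{equation}\label{compat}
v(\tau/4)\le\mu\,(2N\theta\tau)^{-2}.
\end{equation}

Let $k=C_2(N\tau)^{-a}$ and $\underline u=\chi(t/\tau)(z-k)_+$. This function is
Lipschitz and is supported in $\mathcal T\cap\{\tau\le t\le N\tau\}$. By Kato's
inequality, $(z-k)_+$ satisfies the same differential inequality as $z$. We bound the
terms containing derivatives of $\chi(t/\tau)$ by \eqref{size} and \eqref{zbounds},
and obtain
\[
L\underline u+V\underline u\le
f:=C\theta^{-2}\tau^{-2-a}\,1_{\mathcal T\cap\{\tau<t<2\tau\}},
\qquad\int_\Omega f\delta\le CR^m\theta^{m-2}\tau^{m-a}.
\]
Let $u\ge0$ be given by Lemma~\ref{bounded} for this $f$. Testing with the compactly
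supported function $(\underline u-u)_+$ shows that $u\ge\underline u$.

By \eqref{zbounds}, for a small fixed $c_1>0$ and $N\ge2/c_1$ we have
$\underline u\ge k$ on $\{|\xi|\le1/C_2,\ c_1N\tau<t<2c_1N\tau\}$. Hence
$\int Vu\delta\ge C^{-1}\mu\theta^{m-2}(N\tau)^{m-a}$, and so
\begin{equation}\label{gain}
\int_\Omega Vu\delta\ge C^{-1}\mu R^{-m}N^{m-a}\int_\Omega f\delta .
\end{equation}
The constants do not depend on $N$, $\tau$, $\theta$ or $\eps$.

\medskip\noindent\emph{Step 2: choice of the parameters.}
We claim that in each negative case there are blocks, arbitrarily close to the origin,
which satisfy \eqref{compat}, for which $\|U_{\mathcal T}\|_{L^{p,q}}$ is arbitrarily
small and the factor $\mu R^{-m}N^{m-a}$ is arbitrarily large.

For a strong jet, $\mu$, $R$ and $a<m$ are fixed, and we first choose $N$ to make the
factor large. By \eqref{size},
\[
\|U_{\mathcal T}\|_{L^{p,q}}\le C_N\,\theta^{m/p-2}\,\tau^{n/p-1}.
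\]
If $p\le m/2$, this is at most $C_N\tau^{n/p-1}$. We take $\tau$ small, and then
$\theta$ so small that \eqref{compat} holds.

Suppose that $m/2<p<n$ and $\liminf_{t\to0}t^{r_p}v(t)=0$. We take
$\theta=\Lambda\tau^{r_p/2-1}$. The bound for the norm becomes $C_N\Lambda^{m/p-2}$,
which is small for large $\Lambda$. Condition \eqref{compat} becomes
$\tau^{r_p}v(\tau/4)\le\mu(2N\Lambda)^{-2}$. It holds along a sequence $\tau\to0$, and
eventually $\theta\le\theta_0$ because $r_p>2$.

Finally, suppose that $p=n$, $1<q<\infty$ and $\liminf_{t\to0}t^2v(t)=0$. We use a weak
jet with $\log N=\eps^{-(1+q)/2}$. The flow satisfies $|U_{\mathcal T}|\le C\eps/|x|$
and is supported in $\{\tau/2\le|x|\le CN\tau\}$. As $\eps\to0$,
\begin{gather*}
\|U_{\mathcal T}\|_{L^{n,q}}\le C\eps(\log N)^{1/q}=C\eps^{(q-1)/(2q)}\to0,\\
\mu R^{-m}N^{m-a}\ge C^{-1}\eps^{3+2m}\exp\big(\eps^{-(q-1)/2}\big)\to\infty .
\end{gather*}
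Once $\eps$ is fixed, \eqref{compat} holds along a sequence $\tau\to0$. This proves the
claim.

\medskip\noindent\emph{Step 3: conclusion.}
Given $\eps_1>0$, choose disjoint blocks $\mathcal T_j$ shrinking to the origin, which
satisfy \eqref{compat}, with $\|U_{\mathcal T_j}\|_{L^{p,q}}\le2^{-j}\eps_1$ and with
factors tending to infinity. Let $U=\sum U_{\mathcal T_j}$. Let $V$ be the potential of
the block on each $\mathcal T_j$, and $V=v(\delta)$ elsewhere. Then $V\ge v(\delta)$ is
locally bounded, $U$ is smooth in $\Omega$, and $\|U\|_{L^{p,q}}\le\eps_1$. The flow is
tangent, being a limit in $L^1$ of compactly supported divergence free fields. By
\eqref{gain}, estimate \eqref{apriori} fails. \qed

\subsection{Proof of Theorem \ref{nonunique}}

We have $\gamma=(p_*-1)(r-1)>0$, so Lemma~\ref{strong} applies. Fix
$\theta\le\theta_0$ with $2^rc\,\theta^2\le\mu/2$. Let $R$ bound the supports of $h$ and
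$\Psi$, and let $T=T_R/2$. Take $U=U_\zeta$, extended by zero, where $\zeta=1$ on
$(0,T]$ and $\zeta=0$ on $[2T,\infty)$.

This flow is smooth in $\Omega$ and vanishes outside
$\mathcal T=\{0<t\le2T,\ |\xi|\le R\}$. By \eqref{size}, $|U|\le Ct^{1-r}$. Hence
\[
|\{|U|>\lambda\}|\le C\lambda^{-(1+rm/2)/(r-1)}=C\lambda^{-p_*},
\]
and $U\in L^{p_*,\infty}$. Replacing $\zeta$ by $\chi(t/\tau)\zeta$ and letting
$\tau\to0$ approximates $U$ in $L^1$ by compactly supported divergence free fields. So
$U$ is tangent. The potential $V_0=c\delta^{-r}$ satisfies $V_0\le\mu w^{-2}/2$ on
$\mathcal T$.

Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,T^{-a}]$ and
$\Theta'=1$ on $[2T^{-a},\infty)$. The function $u_0=\Theta(z)$, extended by zero, is
smooth in $\Omega$, is not identically zero, and vanishes for $t\ge T$. Since
$z\Theta'(z)\ge\Theta(z)$,
\[
Lu_0=\Theta'(z)Lz-\Theta''(z)|\nabla z|^2\le-\mu w^{-2}u_0 .
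\]
Thus $g=-Lu_0-V_0u_0$ is nonnegative and not identically zero.

By \eqref{computation}, $z\Theta''(z)\le C$ and $|\nabla h|^2\le Ch$, we have
$|Lu_0|\le Ct^{-a}w^{-2}$ on $\mathcal T$. We also have
$|\nabla u_0|+u_0/\delta\le Ct^{-a}w^{-1}\le Ct^{1-a}w^{-2}$ there. Consequently
\[
\int_\Omega\Big(|Lu_0|\,\delta+|\nabla u_0|+\frac{u_0}\delta\Big)
\le C\int_0^Tt^{1-a}w^{m-2}\,dt=C\int_0^Tt^{\gamma-a-1}\,dt<\infty .
\]
In particular $u_0\in W^{1,1}_0(\Omega)$.

Let $g_1=\min(g,1)$, and let $u_1$ be given by Lemma~\ref{bounded} for the potential
$V_0$ and the datum $g_1$. By interior regularity and the strong maximum principle,
$u_1$ is continuous and positive in $\Omega$. Set
\[
u=u_0+u_1,\qquad V=V_0+\frac{g-g_1}u .
\]
Then $u>0$, the potential $V\ge c\delta^{-r}$ is locally bounded, and $Lu+Vu=0$.
Finally, $Vu=-Lu_0+V_0u_1-g_1\in L^1(\Omega;\delta)$ and
$u\in W^{1,1}_0(\Omega)\cap H^1_{\loc}(\Omega)$. \qed

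\section{A consequence: $m$-accretivity with an unbounded flow}\label{s8}

Let $D(\mathcal A)$ be the set of $u\in L^1(\Omega;\delta)$ that solve \eqref{P} for
some $f\in L^1(\Omega;\delta)$, and put $\mathcal Au=f$. Under $(\mathrm H_1)$ this is
well defined, by Lemma~\ref{equiv}. In \cite[Theorem 8.3]{DGR} the $m$-accretivity of
this operator in $L^1(\Omega;\delta)$ is obtained for $U\in L^\infty$ and
$V\ge c\delta^{-2}$. Both assumptions can now be weakened.

\begin{corollary}
Assume \eqref{H} and $(\mathrm H_1)$. There is a weight $\psi$, comparable to $\delta$
and depending only on $\Omega$ and $U$, such that $\mathcal A$ is $m$-accretive in
$L^1(\Omega;\psi)$.
\end{corollary}

\begin{proof}
The weight $\psi$ in \eqref{contraction} does not depend on the potential. Given
$\lambda>0$ and $f\in L^1(\Omega;\delta)$, apply Theorem~\ref{positive} and
\eqref{contraction} with $V+\lambda$ in place of $V$. We obtain a unique
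$u\in D(\mathcal A)$ with $\lambda u+\mathcal Au=f$, and
$\lambda\int|u|\psi\le\int|f|\psi$.
\end{proof}

\end{document}
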